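# Monotonicity and sharp parabolic asymptotics of the hyperbolic dimension in the exponential family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(\lambda)$ be the Hausdorff dimension of the set of non-escaping points in the Julia set of $\lambda(e^z-1)$. Havard, Urbański and Zinsmeister estimated $d'(\lambda)$ as $\lambda\downarrow1$ in three cases, according to the unknown position of $d(1)$ relative to $3/2$. We prove that $6/5<d(1)<4/3$, that $d'(\lambda)<0$ for every $\lambda>1$, and that $d$ is a strictly convex function of $\lambda-\log\lambda$. We replace their estimates by an expansion with two correction terms, valid with all derivatives in every non-tangential complex direction. The leading term changes sign at a unique critical angle. This last fact also answers a question of Jaksztas about quadratic polynomials.

## 1. Known and new results

Let $f_\lambda(z)=\lambda(e^z-1)$ and $E_a(w)=e^{w-a}$. Let $d(\lambda)$ and $D(a)$ be the Hausdorff dimensions of the sets of non-escaping points in their Julia sets. The translation $w=z+\lambda$ gives
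$$d(\lambda)=D(\lambda-\log\lambda).$$
Put $h=d(1)=D(1)$.

### Previous results

Urbański and Zdunik [UZ1, UZ2] proved that $D$ is real analytic, with values in $(1,2)$, at hyperbolic parameters. They also proved that $d(\lambda)\to h$ as $\lambda\downarrow1$ [UZ3]. The asymptotics of $D(a)$ as $\operatorname{Re}a\to+\infty$ are known; see [BCW] and the references there.

To my knowledge, the best result near the parabolic parameter is that of Havard, Urbański and Zdunik's collaborator Zinsmeister [HUZ]. As $\varepsilon\downarrow0$,
$$
\begin{aligned}
-d'(1+\varepsilon)&\asymp\varepsilon^{2h-2}&&\text{if }h<3/2,\\
|d'(1+\varepsilon)|&\lesssim\varepsilon\log(1/\varepsilon)&&\text{if }h=3/2,\\
|d'(1+\varepsilon)|&\lesssim\varepsilon&&\text{if }h>3/2.
\end{aligned}
$$
That paper leaves open which case occurs. It therefore gives the sign of $d'$ only conditionally, and only near $1$.

For the quadratic family at $c=1/4$, Jaksztas [J] found the leading term of the radial derivative of the dimension in each non-tangential direction. Its coefficient is a positive constant times
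$$
\Omega(\vartheta)=\sqrt{1+\vartheta^2}\int_0^\infty\Big(2-\frac{x\sinh x+\vartheta x\sin\vartheta x}{\cosh x-\cos\vartheta x}\Big)\frac{dx}{(\cosh x-\cos\vartheta x)^{t}},
$$
where $\vartheta$ encodes the direction and $t=\dim_H J(z^2+1/4)\in(1,3/2)$. He proved that $\Omega<0$ on $[-1,1]$. He observed numerically, but left unproved, that $\Omega$ increases on $(0,\infty)$ and has a zero there.

### New results

**Theorem 1.**

1. $\partial D/\partial\operatorname{Re}a<0$ throughout the half-plane $\operatorname{Re}a>1$. In particular, $d'(\lambda)<0$ for every $\lambda>1$.
2. On $(1,\infty)$ we have $DD''\ge2(D')^2>0$.
3. $D(a)\le D(\operatorname{Re}a)$ whenever $\operatorname{Re}a>1$.

**Theorem 2.** $6/5<h<4/3$.

Thus the dimension for $\kappa e^z$ increases strictly along every radius of the disc $0<|\kappa|<1/e$. Its supremum over this disc is $h<4/3$.

For $1<t<3/2$ and $|\theta|<\pi/2$, define
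$$I_t(\theta)=\int_0^\infty\big(|\sinh(ye^{i\theta})|^{-2t}-y^{-2t}\big)\,dy .$$

**Theorem 3.** There are constants $C_*>0$ and $B_*\in\mathbb R$ such that, as $\varepsilon\to0$ in any sector $|\arg\varepsilon|\le\theta_1<\pi/2$,
$$d(1+\varepsilon)=h+C_*I_h(\arg\varepsilon)\,|\varepsilon|^{2h-1}+B_*\operatorname{Re}(\varepsilon^2)+R(\varepsilon).$$
For each $j\ge0$, all partial derivatives of $R$ of order $j$ are $O\big(|\varepsilon|^{2h-j}\log(1/|\varepsilon|)\big)$.

**Theorem 4.** The even function $I_t$ is strictly increasing on $[0,\pi/2)$ and tends to $+\infty$ at $\pi/2$. It has exactly one zero in this interval, and that zero lies in $(\pi/4,\pi/2)$. Moreover,
$$\Omega(\tan\theta)=2^{1-t}(2-1/t)\,I_t(\theta).$$
Hence $\Omega$ is strictly increasing on $[0,\infty)$ and has exactly one positive zero.

On the real axis, the three conditional estimates of [HUZ] become
$$d'(1+\varepsilon)=-A_*\varepsilon^{2h-2}+2B_*\varepsilon+O\big(\varepsilon^{2h-1}\log(1/\varepsilon)\big),\qquad A_*>0.$$
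Also $d''(1+\varepsilon)\to-\infty$, so $d$ is not $C^2$ at $1$.

Theorem 1 rests on a sum-of-squares identity and a positivity lemma. The lemma is analogous to Griffiths' first correlation inequality, and its use of Laplace transforms recalls the treatment of the Gauss map by Babenko and D. Mayer. Theorem 3 uses two standard devices: inducing at a parabolic point, and Ruelle's transfer operators on holomorphic functions. The hyperbolic-sine model for the local dynamics also appears in [J].

## 2. Preliminaries

Let $\phi_a(w)=a+\log w$, with the principal logarithm. The transfer operator of the map induced by $E_a$ on $\mathbb C/2\pi i\mathbb Z$ is
$$Lg(w)=\sum_{k\in\mathbb Z}|w+2\pi ik|^{-t}\,g\big(\phi_a(w+2\pi ik)\big),\qquad t>1.$$
We use two results of Urbański and Zdunik.

**(F1)** [UZ1, UZ2] Suppose that $E_a$ has an attracting fixed point. For $w$ in the Julia set, the pressure $P(a,t)=\lim\frac1n\log L^n1(w)$ exists and is independent of $w$. It is strictly decreasing in $t>1$ and vanishes at $t=D(a)>1$. The function $D$ is real analytic at such parameters.

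**(F2)** [UZ3] $d(\lambda)\to h$ as $\lambda\downarrow1$.

If $\operatorname{Re}a>1$, then $E_a$ maps the closed unit disc into its interior, so (F1) applies.

Write $L=L_0+L_1$, where $L_0$ is the term $k=0$. The induced operator $M=L_1\sum_{j\ge0}L_0^j$ is
$$Mg(w)=\sum_{k\ne0}\sum_{n\ge1}|(\phi_a^n)'(w+2\pi ik)|^t\,g\big(\phi_a^n(w+2\pi ik)\big).\tag{1}$$
Suppose that $a=\lambda-\log\lambda$, that $|\lambda|>1$, and that (F1) applies. Then $\lambda$ is a repelling fixed point of $E_a$, and $\phi_a(\lambda)=\lambda$. Expanding in words in $L_0,L_1$ gives
$$\sum_{n\ge0}L^n1(\lambda)=\sum_{j,m\ge0}L_0^jM^m1(\lambda)=\frac1{1-|\lambda|^{-t}}\sum_{m\ge0}M^m1(\lambda).$$
Therefore
$$\sum_mM^m1(\lambda)\quad\text{converges for }t>d(\lambda)\text{ and diverges for }1<t<d(\lambda).\tag{2}$$

## 3. Proof of Theorem 1

Let $x=\operatorname{Re}a>1$. For $\mathbf k\in\mathbb Z^n$, put
$$w_0=1,\qquad w_j=a+\log w_{j-1}+2\pi ik_j,\qquad Y=\sum_{j=1}^n\log|w_j|.$$
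Then $\operatorname{Re}w_j\ge x$ for $j\ge1$, and
$$Z_n(a,t):=\sum_{\mathbf k}e^{-tY}=L^n1(a)\le C(t)^n,$$
where $C(t)=\sup_{\operatorname{Re}w\ge1}\sum_k|w+2\pi ik|^{-t}<\infty$.

The maps $\phi_a+2\pi ik$ contract the half-plane $\operatorname{Re}w\ge x$ by the factor $1/x$. The fixed point of $\phi_a$ in this half-plane is repelling for $E_a$. Replacing the base point $a$ by that fixed point changes $Y$ by an amount bounded independently of $n$ and $\mathbf k$. Hence $\frac1n\log Z_n\to P$.

The function $Z_n(a,\cdot)$ decreases from $\infty$ to $0$ on $(1,\infty)$. Define $D_n(a)$ by $Z_n(a,D_n(a))=1$. By (F1), $D_n\to D$ pointwise.

Let $\langle\cdot\rangle$ be the average with respect to the probability weights $e^{-D_nY}$. In this section a prime denotes $\partial/\partial x$. Put $S_j=\partial_a\log w_j$, so that
$$S_0=0,\qquad w_jS_j=1+S_{j-1},\qquad Y'=\operatorname{Re}\sum_{j=1}^n S_j.\tag{3}$$
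Since $\partial_a(1/w_j)=-S_j/w_j$, both $S_j$ and $-\partial_aS_j$ are polynomials in $1/w_1,\dots,1/w_j$ with nonnegative coefficients independent of $\mathbf k$. In particular, $Y'$ and $Y''$ are bounded for fixed $n$. We may therefore differentiate $\sum e^{-D_nY}=1$ twice, obtaining
$$D_n'\langle Y\rangle=-D_n\langle Y'\rangle,\qquad \langle(D_nY)''\rangle=\big\langle((D_nY)')^2\big\rangle\ge0.\tag{4}$$

### Monotonicity

Multiply the recurrence in (3) by $\overline{S_j}$, take real parts and sum. This gives
$$Y'=\sum_{j=1}^n(\operatorname{Re}w_j-1)|S_j|^2+\frac12\sum_{j=1}^n|S_j-S_{j-1}|^2+\frac12|S_n|^2.$$
By Cauchy–Schwarz,
$$1=|w_jS_j-S_{j-1}|^2\le2|w_j|^2\big(|S_j|^2+|S_{j-1}|^2\big).$$
Together with the arithmetic–geometric mean inequality, these give
$$Y'\ge\frac{x-1}4\sum_{j=1}^n|w_j|^{-2}\ge\frac{x-1}4\,n\,e^{-2Y/n}.\tag{5}$$
In particular, $D_n'<0$.

Fix a compact horizontal segment in $\operatorname{Re}a>1$, with right endpoint $a_1$. Choose $1<t_0<t_1<D(a_1)$. For large $n$ we have $D_n\ge t_1$ on the segment, and Jensen's inequality gives
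$$C(t_0)^n\ge Z_n(a,t_0)=\langle e^{(D_n-t_0)Y}\rangle\ge e^{(t_1-t_0)\langle Y\rangle}.$$
Thus $\langle Y\rangle\lesssim n$. By (5) and Jensen's inequality, $\langle Y'\rangle\gtrsim n$. So (4) bounds $D_n'$ above by a negative constant on the segment, independently of $n$. Passing to the limit in difference quotients proves part 1.

### Positivity and convexity

For real $\alpha_j,\beta_j>1/2$, consider the absolutely convergent sum
$$Q_n(a;\alpha,\beta)=\sum_{\mathbf k\in\mathbb Z^n}\prod_{j=1}^nw_j^{-\alpha_j}\,\overline{w_j}^{\,-\beta_j},\qquad Q_0=1.$$

**Lemma 5.** The number $Q_n(x;\alpha,\beta)$ is real and nonnegative, and $|Q_n(a;\alpha,\beta)|\le Q_n(x;\alpha,\beta)$.

*Proof.* For $\gamma>1/2$ and $\operatorname{Re}w>0$, the function
$$u_\gamma(s)=\frac1{\Gamma(\gamma)}\sum_{m\ge0}(s+m)^{\gamma-1}e^{-(s+m)w}$$
belongs to $L^2(0,1)$. Its Fourier coefficients are $(w+2\pi ik)^{-\gamma}$. Parseval's identity gives
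$$\sum_k(w+2\pi ik)^{-\alpha_n}(\bar w-2\pi ik)^{-\beta_n}=\int_0^1u_{\alpha_n}\overline{u_{\beta_n}}\,ds=\int e^{-sw-r\bar w}\,d\mu(s,r).$$
Here $\mu$, obtained by multiplying out the two series, is a positive measure on $(0,\infty)^2$ independent of $w$. The last integral converges absolutely, as one sees by replacing $w$ with $\operatorname{Re}w$.

Apply this to the sum over $k_n$, with $w=a+\log w_{n-1}$. Since $|w_{n-1}|\ge1$, Fubini's theorem gives
$$Q_n(a;\alpha,\beta)=\int e^{-sa-r\bar a}\,Q_{n-1}\big(a;(\alpha_1,\dots,\alpha_{n-1}+s),(\beta_1,\dots,\beta_{n-1}+r)\big)\,d\mu(s,r).$$
Both assertions follow by induction. ∎

Taking all exponents equal to $t/2$ gives $Z_n(a,t)\le Z_n(x,t)$. This proves part 3.

Now let $a$ be real. Taking $\alpha_j=D_n/2+m_j$ and $\beta_j=D_n/2$ shows that $\langle\prod w_j^{-m_j}\rangle\ge0$ for all integers $m_j\ge0$. The polynomials $-\partial_aS_j$ have nonnegative coefficients, so $\langle Y''\rangle\le0$. By (4),
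$$D_n''\langle Y\rangle\ge-2D_n'\langle Y'\rangle=\frac{2(D_n')^2}{D_n}\langle Y\rangle.$$
Thus $1/D_n$ is concave, and so is its limit $1/D$. Together with part 1, this proves part 2. ∎

## 4. Proof of Theorem 2

For real $a>1$, all inverse branches occurring in $L$ and $M$ preserve
$$K_0=\{\operatorname{Re}w\ge1,\ |\operatorname{Im}w|\le\pi/2\}.$$

### Upper bound

Let $w\in K_0$ and $k\ne0$. Put $v=w+2\pi ik$ and $v_j=\phi_a^j(v)$. Set
$$p_1=4/3,\qquad p_2=p_3=1,\qquad p_m=2/3\quad(m\ge4),$$
and write $p=p_{|k|}$. We have $\log|v|\ge2/p$, because $3\pi/2>e^{3/2}$, $7\pi/2>e^2$ and $15\pi/2>e^3$.

The inequality $\log(1+2/y)\ge2/(y+1)$ gives, by induction, $\operatorname{Re}v_j\ge1+2/(p+j-1)$. Hence
$$|v_1\cdots v_n|\ge\frac{(p+n)(p+n+1)}{p(p+1)}.$$
By Jensen's inequality, $(y(y+1))^{-t}\le\int_y^{y+1}s^{-2t}ds$. Therefore
$$\sum_{n\ge1}|(\phi_a^n)'(v)|^t\le|v|^{-t}R_t(p),\qquad R_t(p)=1+\frac p{2t-1}\Big(\frac p{p+1}\Big)^{t-1}.$$
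For $k\ge1$, convexity gives
$$|w+2\pi ik|^{-t}+|w-2\pi ik|^{-t}\le\sum_\pm\Big(2\pi k\pm\frac\pi2\Big)^{-t}\le\frac1\pi\int_{(2k-1)\pi}^{(2k+1)\pi}s^{-t}ds.$$
Thus, on $K_0$,
$$M1\le\Theta(t):=\sum_{k\ge1}\frac{R_t(p_k)}\pi\int_{(2k-1)\pi}^{(2k+1)\pi}s^{-t}ds.$$
The function $\Theta$ is continuous and independent of $a$.

Since $4/7<(5/6)^3$, we have $R_{4/3}(p)\le1+p/2$ for $p\le4/3$. Consequently
$$
\begin{aligned}
\Theta(4/3)&\le3\pi^{-4/3}\Big[\tfrac53(1-3^{-1/3})+\tfrac32(3^{-1/3}-7^{-1/3})+\tfrac43\,7^{-1/3}\Big]\\
&=3\pi^{-4/3}\Big[\tfrac53-\tfrac16(3^{-1/3}+7^{-1/3})\Big]<\tfrac92\pi^{-4/3}<1.
\end{aligned}
$$
The last step uses $\pi^4>97>(9/2)^3$. So $\Theta(t)<1$ for some $t<4/3$. By (2), $d(\lambda)\le t$ for all $\lambda>1$, and (F2) gives $h<4/3$.

### Lower bound

Take $a=11/10$, $t=6/5$ and $g(w)=(\operatorname{Re}w+\pi/2)^{-2/9}$. The function
$$F(s)=s^{-6/5}(a+\pi/2+\log s)^{-2/9}$$
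is decreasing and convex on $[1,\infty)$. For $w\in K_0$, write $x=\operatorname{Re}w$ and $X=x+\pi/2$. Then
$$Lg(w)=\sum_kF(|w+2\pi ik|)\ge F(X)+2\sum_{k\ge1}F(x+2\pi k)\ge\frac1\pi\int_X^\infty F(s)\,ds.$$
The last inequality follows from the trapezoid bound with nodes $X,x+2\pi,x+4\pi,\dots$.

Substitute $s=Xe^{5u}$ and apply Jensen's inequality to the probability measure $e^{-u}du$. This yields
$$Lg(w)\ge\frac5\pi X^{-1/5}(a+\pi/2+5+\log X)^{-2/9}.$$
Since $a+\pi/2+5<7.68<10-\log10$, the expression in parentheses is at most
$$10+\log(X/10)\le10(X/10)^{1/10}.$$
Hence $Lg\ge\frac5\pi10^{-1/5}g$ on $K_0$. The constant exceeds $1$ because $\pi^5<312.5$.

As $g\le1$, we get $P(11/10,6/5)>0$. By Theorem 1 and (F2), $h>D(11/10)>6/5$. ∎

## 5. Proof of Theorem 4

Put
$$G=|\sinh(ye^{i\theta})|^2=\sinh^2(y\cos\theta)+\sin^2(y\sin\theta),\qquad b=G^{-t}-y^{-2t}.$$
Locally uniformly in $\theta$, we have $b=O(y^{2-2t})$ at $0$ and $b=O(y^{-2t})$ at infinity. Thus $I_t$ is finite and continuous.

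For $0<\theta<\pi/2$,
$$\partial_\theta G=-y\sin\theta\,\sinh(2y\cos\theta)+y\cos\theta\,\sin(2y\sin\theta)<0,$$
because $\sin s<s<\sinh s$ for $s>0$. So $I_t$ is strictly increasing. By monotone convergence, its limit at $\pi/2$ is $\int_0^\infty(|\sin y|^{-2t}-y^{-2t})\,dy=+\infty$.

At $\theta=\pi/4$, the power series gives $G=\frac12(\cosh\sqrt2y-\cos\sqrt2y)>y^2$. Hence $I_t(\pi/4)<0$.

Finally, substitute $x=2y\cos\theta$ in the definition of $\Omega$ and integrate by parts:
$$\Omega(\tan\theta)=2^{1-t}\int_0^\infty\Big(2b+\frac yt\,\partial_yb\Big)dy=2^{1-t}\Big(2-\frac1t\Big)I_t(\theta).\qquad∎$$

## 6. Orbits near the parabolic parameter

From now on, $\lambda=e^\eta$ and $a=e^\eta-\eta$. Note that $da/d\eta=0$ at $\eta=0$.

Fix $\theta_0\in(\theta_1,\pi/2)$, and let $\Sigma$ be the closed sector $|\arg\eta|\le\theta_0$. For a small $c\le1/2$, to be chosen below, put
$$U_n=\{|\eta|\le c/n\}\cup\{\eta\in\Sigma:|\eta|\le c\}.$$
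These sets decrease with $n$.

We let $t$ be complex and write $\tau=\operatorname{Re}t$. By Theorem 2, we can restrict $t$ to a closed disc centred at $h$ on which
$$1<\tau<3/2,\qquad|\operatorname{Im}t|\le1/5,\qquad|\arg t|+\theta_0<\pi/2.$$
Implied constants may depend on $\theta_0$, $c$ and this disc, but on nothing else.

Define
$$\operatorname{sh}\zeta=\frac{\sinh(\zeta/2)}{\zeta/2},\qquad p(x,\eta)=x^{-t}\operatorname{sh}(x\eta)^{-t}.$$
For $\operatorname{Re}\zeta>0$ we have $\log\operatorname{sh}\zeta=\zeta/2-\log\zeta+\log(1-e^{-\zeta})$. So $\operatorname{sh}^{-t}$ and its derivative are $O(e^{-\beta|\zeta|})$ on $\Sigma\cup\{|\zeta|\le1\}$, for some $\beta>0$. Thus, for $\eta\in U_n$ and $0<x\le n+1$,
$$|p|\lesssim x^{-\tau}e^{-\beta x|\eta|},\qquad|\eta p|+|\partial_xp|\lesssim x^{-\tau-1}.\tag{6}$$

Let $J_n(v,\eta)=(\phi_a^n)'(v)$. Its powers are defined using $\log J_n=-\sum_{j=0}^{n-1}\log\phi_a^j(v)$. Put
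$$V=\{\operatorname{Re}v>0,\ |v|>4\},\qquad K=\{\operatorname{Re}w\ge1/2,\ |\operatorname{Im}w|\le7/4\}.$$

**Lemma 6.** The limit $\log H(v)=\lim_n(\log J_n(v,0)+2\log n)$ exists locally uniformly on $V$. If $c$ is small enough, then for $v\in V$, $n\ge1$ and $\eta\in U_n$ we have $\phi_a^n(v)\in K$ and
$$|H^{t/2}|+n^\tau|J_n^{t/2}|\lesssim|v|^{-\tau/2},\tag{7}$$
$$\big|J_n^{t/2}-H^{t/2}p(n,\eta)\big|+|J_n^{t/2}|\min\big(1,|\phi_a^n(v)-1|\big)\lesssim|v|^{-\tau/2}\,\frac{\log(n+1)}{n^{\tau+1}}.\tag{8}$$

*Proof.* Take $c$ small enough that $|a-1|\le1/10$ and $|\lambda-1|\le1/4$. In Steps 1 and 2 we prove the assertions for $v$ in the compact convex set $X=\{\operatorname{Re}v\ge2,\ |v|\le6\}$.

**Step 1: the orbit.** Put
$$z_j=\phi_a^j(v)-\lambda,\qquad y_j=\frac{\lambda^{-j}}{z_j},\qquad\sigma_j=\frac12\sum_{i=1}^j\lambda^{-i},\qquad T_j=\sum_{i=1}^j|\lambda|^{-i}.$$
Then $z_{j+1}=\log(1+z_j/\lambda)$. Since $1/\log(1+\zeta)=1/\zeta+1/2+O(\zeta)$, for $|z_j|\le1/4$ we have
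$$y_{j+1}-\sigma_{j+1}=y_j-\sigma_j+\lambda^{-j-1}e_j,\qquad|e_j|\le C_0|z_j|,\tag{9}$$
with $C_0$ absolute.

On $\Sigma\cup\{|\zeta|\le1\}$ we have $|1-e^{-\zeta}|\asymp\min(1,|\zeta|)$. Hence, for $\eta\in U_n$ and $1\le j\le n$,
$$|\sigma_j|\asymp T_j\asymp\min(j,1/|\eta|),\qquad|\lambda|^j\ge1/2,$$
with constants independent of $c$. Fix $b>0$ such that $|\sigma_j|\ge3bT_j$.

When $\eta=0$, all $z_j$ have positive real part. Also $|\log(1+z)|<|z|$ for $\operatorname{Re}z\ge0$, $z\ne0$. By compactness, $z_j\to0$ uniformly on $X$. Then (9) gives $y_j-\sigma_j=o(j)$ uniformly.

Choose $n_0\ge\max(4/b,C_0/b^2)$ such that $|y_{n_0}-\sigma_{n_0}|<bT_{n_0}$ on $X$ when $\eta=0$. Decrease $c$ so that this inequality persists for $|\eta|\le c$, and the first $n_0$ iterates have real part greater than $1/2$.

Let $\eta\in U_n$. We claim that $|y_j-\sigma_j|\le bT_j$ for $n_0\le j\le n$. Indeed, this inequality at $j$ gives
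$$1/|z_j|\ge2b|\lambda|^jT_j\ge bj.$$
So $|z_j|\le1/4$ and $|e_j|\le b$, and (9) gives the inequality at $j+1$.

It follows that the iterates lie in $K$. Moreover $|e_j|\lesssim1/j$, so summing (9) gives $|y_n-\sigma_n|\lesssim\log(n+1)$. Write $\xi=(1/n+|\eta|)\log(n+1)$. For $n\ge n_0$ we have shown that
$$|z_n|\lesssim1/n,\qquad|y_n/\sigma_n-1|\le1/3,\qquad|y_n/\sigma_n-1|\lesssim\xi.\tag{10}$$

**Step 2: the derivative.** From $z_j=\lambda(e^{z_{j+1}}-1)$ we obtain the exact identity
$$\phi_a'(\lambda+z_j)=\lambda^{-1}(y_j/y_{j+1})^2\operatorname{sh}(z_{j+1})^2.$$
Also $\lambda^{-n}\sigma_n^{-2}=4\big((\lambda-1)/\eta\big)^2n^{-2}\operatorname{sh}(n\eta)^{-2}$. Multiplying, we find for $n\ge n_0$ that
$$n^2\operatorname{sh}(n\eta)^2J_n=G(v,\eta)\,(\sigma_n/y_n)^2\prod_{j=n_0+1}^n\operatorname{sh}(z_j)^2.\tag{11}$$
Here $G=4((\lambda-1)/\eta)^2\lambda^{n_0}y_{n_0}^2J_{n_0}$ is holomorphic, nonvanishing and independent of $n$.

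We have $\log\operatorname{sh}(z_j)=O(j^{-2})$ on $U_j$. This function differs from its value at $\eta=0$ by $O(|\eta|/j)$. For $|\eta|\le c/j$ this is the Schwarz lemma, and otherwise it follows from the bound $O(j^{-2})$.

Take logarithms in (11), continuously on $X\times U_n$ and real when $\eta=0$ and $v$ is real. Using (10), we see that $\log H$ exists on $X$ and that
$$\log J_n=\log H-2\log n-2\log\operatorname{sh}(n\eta)+O(\xi).$$
This is trivially true for $n<n_0$ as well. Thus $J_n^{t/2}=H^{t/2}p(n,\eta)e^{O(\xi)}$.

For any fixed $C$, we have $C\xi\le O(1)+\beta n|\eta|/2$. By (6),
$$|J_n^{t/2}|\lesssim n^{-\tau}e^{-\beta n|\eta|/2},\qquad|J_n^{t/2}-H^{t/2}p(n,\eta)|\lesssim\xi\,n^{-\tau}e^{-\beta n|\eta|/2}.$$
Since $|\phi_a^n(v)-1|\lesssim1/n+|\eta|$, this proves (7) and (8) on $X$.

**Step 3: general $v\in V$.** Let $m\ge1$ be minimal with $|\phi_1^m(v)|\le5$. It exists because $|\phi_1(w)|\le0.9|w|$ when $\operatorname{Re}w>0$ and $|w|\ge5$.

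For $1\le j\le m$ we have $\operatorname{Re}\phi_1^j(v)>1+\log4>2.3$. Since $|\phi_a'|\le1/2$ on $\operatorname{Re}w\ge2$, induction gives
$$|\phi_a^j(v)-\phi_1^j(v)|\le2|a-1|\le1/5.$$
These iterates therefore lie in $K\cap\{\operatorname{Re}w>2\}$, and $\phi_a^m(v)$ is interior to $X$. As $|w^{-t/2}|\le2^{-1/2}e^{\pi/20}<0.9$ on $\operatorname{Re}w\ge2$, we get
$$|J_j^{t/2}|\lesssim|v|^{-\tau/2}(0.9)^j\qquad(1\le j\le m,\ |\eta|\le c).$$

The chain rule and Steps 1–2 now give the assertion about $K$ and the existence of $H(v)=J_m(v,0)H(\phi_1^m(v))$. If $n\le2m$, both $J_n^{t/2}$ and $H^{t/2}$ are $O(|v|^{-\tau/2}(0.9)^{n/2})$, which proves (7) and (8).

If $n>2m$, apply Steps 1–2 to the last $n-m$ iterates. This gives (7) and (8) with an extra factor $(0.9)^m$, but with $H^{t/2}p(n,\eta)$ in (8) replaced by
$$J_m(v,\eta)^{t/2}H(\phi_a^m(v))^{t/2}\,p(n-m,\eta).$$
By the Schwarz lemma, the product of the first two factors is $H(v)^{t/2}+O(|\eta||v|^{-\tau/2}(0.9)^m)$. By (6),
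$$|\eta\,p(n-m,\eta)|+|p(n-m,\eta)-p(n,\eta)|\lesssim m\,n^{-\tau-1}.$$
Since $m(0.9)^m$ is bounded, (8) follows. ∎

## 7. Proof of Theorem 3

### 7.1. Expansion of the induced operator

Let $W=\{\operatorname{Re}w>0,\ |\operatorname{Im}w|<2\}$, and let $\mathcal B$ be the Banach space of bounded holomorphic functions on $W\times W$. Introduce a second parameter $\tilde\eta$, and put $\tilde a=e^{\tilde\eta}-\tilde\eta$.

Write $v_k=w+2\pi ik$ and $\tilde v_k=\tilde w-2\pi ik$. For $w,\tilde w\in W$ and $k\ne0$, these points lie in $V$. For $\eta,\tilde\eta\in U_n$, define operators on $\mathcal B$ by
$$M^{[n]}g(w,\tilde w)=\sum_{k\ne0}J_n(v_k,\eta)^{t/2}J_n(\tilde v_k,\tilde\eta)^{t/2}\,g\big(\phi_a^n(v_k),\phi_{\tilde a}^n(\tilde v_k)\big),$$
$$\Pi(t)g(w,\tilde w)=g(1,1)\sum_{k\ne0}H(v_k)^{t/2}H(\tilde v_k)^{t/2}.$$
Put $M(\eta,\tilde\eta,t)=\sum_{n\ge1}M^{[n]}$ for small $\eta,\tilde\eta\in\Sigma$, and let $M_0(t)=M(0,0,t)$.

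By (7), all these series converge uniformly in operator norm. They are holomorphic in the interiors of their parameter ranges, and $M_0(t)$ is holomorphic in $t$. For real $t$ and $\tilde\eta=\bar\eta$, restriction to $\tilde w=\bar w$ recovers the operator (1).

From now on, $\eta$ and $\tilde\eta$ are small interior points of $\Sigma$ with $1/2<|\tilde\eta/\eta|<2$. Define
$$\mathcal I(\eta,\tilde\eta,t)=\int_0^\infty\big(p(x,\eta)p(x,\tilde\eta)-x^{-2t}\big)\,dx.$$
This integral converges because $1<\tau<3/2$. It is holomorphic, and homogeneous of degree $2t-1$ under positive scaling of $(\eta,\tilde\eta)$. Hence
$$\mathcal I=O(|\eta|^{2\tau-1}),\qquad\partial_t\mathcal I=O\big(|\eta|^{2\tau-1}\log(1/|\eta|)\big).\tag{12}$$
The substitution $y=x|\eta|/2$ gives
$$\mathcal I(\eta,\bar\eta,h)=(|\eta|/2)^{2h-1}I_h(\arg\eta).\tag{13}$$

**Lemma 7.** There are operators $M_1(t),M_2(t)$, holomorphic in $t$, such that in operator norm
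$$M=M_0(t)+\mathcal I(\eta,\tilde\eta,t)\Pi(t)+\eta^2M_1(t)+\tilde\eta^2M_2(t)+O\big(|\eta|^{2\tau}\log(1/|\eta|)\big).$$

*Proof.* On $U_n\times U_n$, put
$$\Delta_n=M^{[n]}-\Pi(t)\int_n^{n+1}p(x,\eta)p(x,\tilde\eta)\,dx.$$
By Cauchy's estimates, the unit ball of $\mathcal B$ is uniformly Lipschitz on $K\times K$. So (6)–(8) give
$$\|\Delta_n\|\lesssim\delta_n:=n^{-2\tau-1}\log(n+1).$$

The function $\Delta_n$ is holomorphic on the bidisc of radius $c/n$. Since $da/d\eta$ vanishes at $0$ and $p$ is even in $\eta$, we have $\partial_\eta\Delta_n=0$ whenever $\eta=0$. The same holds for $\tilde\eta$. Its Taylor polynomial of degree two is therefore
$$\Delta_n(0,0)+\eta^2\Delta_{n,1}+\tilde\eta^2\Delta_{n,2},\qquad\|\Delta_{n,i}\|\lesssim n^2\delta_n.$$
These coefficients are summable in $n$ because $\tau>1$.

If $n|\eta|\le c/4$, the Taylor remainder is $O(\delta_n(n|\eta|)^3)$. Otherwise it is $O(\delta_n(n|\eta|)^2)$, by bounding each term separately. Since $1<\tau<3/2$, the sum of the remainders is at most a constant times
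$$|\eta|^3\sum_{n|\eta|\le c/4}n^{2-2\tau}\log(n+1)+|\eta|^2\sum_{n|\eta|>c/4}n^{1-2\tau}\log(n+1)\lesssim|\eta|^{2\tau}\log\frac1{|\eta|}.$$

Finally,
$$\int_1^\infty p(x,\eta)p(x,\tilde\eta)\,dx=\frac1{2t-1}+\mathcal I-\int_0^1\big(p(x,\eta)p(x,\tilde\eta)-x^{-2t}\big)dx.$$
The last integral is holomorphic in $(\eta^2,\tilde\eta^2)$ near the origin and vanishes there. It contributes only to $M_1$, $M_2$ and an error $O(|\eta|^4)$. ∎

### 7.2. The leading eigenvalue

Write $g(w)$ for $g(w,\bar w)$. By the identity theorem, $g\in\mathcal B$ is determined by these values on $K$. Let $\mathcal B_{\mathbb R}$ consist of the functions for which they are real. The involution $g\mapsto\overline{g(\bar{\tilde w},\bar w)}$ shows that $\mathcal B$ is the complexification of $\mathcal B_{\mathbb R}$.

We use the Krein–Rutman theorem [De, Theorem 19.2] in the following form. Suppose a compact operator on a real Banach space has positive spectral radius and preserves a closed proper cone with nonempty interior. Then its spectral radius is an eigenvalue, with an eigenvector in the cone and an eigenfunctional in the dual cone.

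**Lemma 8.** The operator $T=M_0(h)$ is compact. Its spectral radius $\Lambda_0>0$ is an algebraically simple eigenvalue, and is the only eigenvalue of that modulus. There are a corresponding eigenvector $\rho$ and eigenfunctional $\nu$ such that $\rho>0$ on $K$, and $\nu(g)>0$ whenever $g\in\mathcal B_{\mathbb R}$ is strictly positive on $K$.

*Proof.* Each term $(n,k)$ of $T$ is a weighted composition operator. Its weight tends to $0$ at infinity, and its map sends bounded subsets of $W^2$ to relatively compact subsets of $W^2$. Each term is compact by Montel's theorem, so $T$ is compact.

On $K$ we have $Tg=\sum_\Phi|\Phi'|^h\,g\circ\Phi$, where $\Phi(w)=\phi_1^n(w+2\pi ik)$. Each $\Phi$ maps $W$ univalently into $K$ and satisfies $|\Phi'|\le1/4$. Fix one branch $\Phi_*$, with fixed point $w_*\in K$. Then $\Lambda_0\ge|\Phi_*'(w_*)|^h>0$.

Since $\operatorname{dist}(K,\partial W)=1/4$, Koebe's estimate gives $|\Phi''/\Phi'|\le16$ on $K$. As $16h+32/4\le32$, the operator $T$ preserves the cone
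$$\{g\in\mathcal B_{\mathbb R}:|\nabla g|\le32g\text{ on }K\}.$$
This cone contains $1$ in its interior. Its nonzero elements are strictly positive on the convex set $K$, by Gronwall's inequality. The Krein–Rutman theorem gives $\rho$.

Applying the same theorem to the cone $\{g\ge0\text{ on }K\}$ gives a nonzero positive eigenfunctional $\nu$. Since $1$ is interior to this cone, $\nu(1)>0$.

By (7), $T1\le\Lambda_0/2$ on $K$ outside some nonempty compact set $K'\subset K$. If $g>0$ on $K$, then $T1\le\Lambda_0/2+Cg$ on $K$ for some $C>0$. Applying $\nu$ shows that $\nu(g)>0$.

Now suppose $Tg=\zeta g$, with $g\ne0$ and $|\zeta|=\Lambda_0$. Let $A=\max_{K'}|g|/\rho$, attained at $w_0$. The bounded function $u=(|g|-A\rho)^+$ on $K$ vanishes on $K'$ and satisfies $\Lambda_0u\le Tu$ pointwise. Hence $\sup u\le\frac12\sup u$. So $|g|\le A\rho$ on all of $K$, and $A>0$.

Equality must therefore hold in the triangle inequality for $T^ng(w_0)=\zeta^ng(w_0)$. This gives
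$$(g/\rho)(\Phi_*^n(w_0))=(\zeta/\Lambda_0)^n(g/\rho)(w_0).$$
Letting $n\to\infty$ shows that $\zeta=\Lambda_0$ and $g(w_*)\ne0$. The eigenspace is thus one-dimensional. Finally, $\nu(\rho)>0$ excludes a Jordan block. ∎

### 7.3. Solving for the dimension

Normalize $\nu(\rho)=1$. We apply perturbation theory for an isolated simple eigenvalue [K, Chapters IV and VII]. Every operator $M$ close to $T$ has a simple dominant eigenvalue $\Lambda$. This eigenvalue and its spectral projection depend holomorphically on $M$, and
$$\Lambda=\Lambda_0+\nu((M-T)\rho)+O(\|M-T\|^2).\tag{14}$$

Let $\tilde\eta=\bar\eta$, and let $t$ be real and close to $h$. We have $|\lambda|>1$. The map $f_\lambda$ has a fixed point $-2\eta+O(\eta^2)$ with multiplier $1-\eta+O(\eta^2)$. This fixed point is attracting because $\eta\in\Sigma$, so (2) applies.

As $m\to\infty$, we have $M^m1(\lambda)=\Lambda^m(q+o(1))$, with $q$ close to $\nu(1)\rho(1)\ne0$. Since $M^m1(\lambda)>0$, the eigenvalue $\Lambda$ is positive. By (2),
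$$t>d(\lambda)\ \Rightarrow\ \Lambda<1,\qquad t<d(\lambda)\ \Rightarrow\ \Lambda\ge1.\tag{15}$$
Thus $\Lambda=1$ at $t=d(\lambda)$ whenever $d(\lambda)$ is close to $h$. Letting $\eta\downarrow0$ along the real axis and using (F2), we obtain $\Lambda_0=1$.

On $K$, the function $M_0'(h)\rho=\sum_\Phi|\Phi'|^h\log|\Phi'|\,\rho\circ\Phi$ is strictly negative, and $\Pi(h)\rho$ is strictly positive. By Lemma 8,
$$\chi:=-\nu(M_0'(h)\rho)>0,\qquad c_0:=\nu(\Pi(h)\rho)>0.$$

Return to independent $\eta,\tilde\eta$, and take complex $t$ with $|t-h|\le|\eta|$. Then $|\eta|^{2\tau}\asymp|\eta|^{2h}$. Combine Lemma 7 with (12) and (14), noting that $2(2h-1)>2h$. With $c_i=\nu(M_i(h)\rho)$ for $i=1,2$, we get
$$\Lambda-1=-\chi(t-h)+c_0\mathcal I(\eta,\tilde\eta,h)+c_1\eta^2+c_2\tilde\eta^2+O\Big(|t-h|^2+|\eta|^{2h}\log\frac1{|\eta|}\Big).\tag{16}$$

On the circle $|t-h|=|\eta|$, the first term dominates all the others. By Rouché's theorem, $\Lambda=1$ has exactly one solution $t=\mathcal D(\eta,\tilde\eta)$ inside the circle. This root is simple, so it is holomorphic in $(\eta,\tilde\eta)$. Equation (16) first gives $\mathcal D-h=O(|\eta|^{2h-1})$, and then
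$$\mathcal D=h+\chi^{-1}\big(c_0\mathcal I(\eta,\tilde\eta,h)+c_1\eta^2+c_2\tilde\eta^2\big)+O\big(|\eta|^{2h}\log(1/|\eta|)\big).\tag{17}$$

When $\tilde\eta=\bar\eta$, equation (16) gives $\Lambda>1$ at $t=h-|\eta|$ and $\Lambda<1$ at $t=h+|\eta|$. By (15), $d(\lambda)$ lies between these two values. Hence
$$d(e^\eta)=\mathcal D(\eta,\bar\eta).$$

Now put $\eta=\log(1+\varepsilon)$ and $\tilde\eta=\log(1+\tilde\varepsilon)$. Here $\varepsilon,\tilde\varepsilon$ lie in a sector of half-angle strictly between $\theta_1$ and $\theta_0$, and $2/3<|\tilde\varepsilon/\varepsilon|<3/2$. By homogeneity of $\mathcal I$, replacing $(\eta,\tilde\eta)$ by $(\varepsilon,\tilde\varepsilon)$ in the explicit terms of (17) changes them by $O(|\varepsilon|^{2h})$.

The resulting remainder is holomorphic in $(\varepsilon,\tilde\varepsilon)$ and is $O(|\varepsilon|^{2h}\log(1/|\varepsilon|))$. Apply Cauchy's estimates on bidiscs centred at $(\varepsilon,\bar\varepsilon)$, with radius a small fixed multiple of $|\varepsilon|$. They give the stated bounds for all derivatives of the remainder.

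By (13), the leading coefficient is $C_*=2^{1-2h}c_0/\chi>0$. Both $d(1+\varepsilon)$ and the leading term are real and invariant under $\varepsilon\mapsto\bar\varepsilon$. The remainder is $o(|\varepsilon|^2)$, so $c_1\varepsilon^2+c_2\bar\varepsilon^2$ has the same two properties. Therefore $c_1=c_2\in\mathbb R$, and $B_*=2c_1/\chi$.

Finally, $C_*$ and $B_*$ are determined by the expansion on the positive real axis, since $I_h(0)\ne0$. They are therefore independent of the sector. ∎

## References

[BCW] W. Bergweiler, W. Cui and L. Wang, *On the Hausdorff dimension of the set of non-escaping points in the Julia set*, arXiv:2609.15412.

[De] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[HUZ] G. Havard, M. Urbański and M. Zinsmeister, *Variations of Hausdorff dimension in the exponential family*, Ann. Acad. Sci. Fenn. Math. 35 (2010), 351–378.

[J] L. Jaksztas, *On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at 1/4*, arXiv:1905.09126.

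[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[UZ1] M. Urbański and A. Zdunik, *The finer geometry and dynamics of the hyperbolic exponential family*, Michigan Math. J. 51 (2003), 227–250.

[UZ2] M. Urbański and A. Zdunik, *Real analyticity of Hausdorff dimension of finer Julia sets of exponential family*, Ergodic Theory Dynam. Systems 24 (2004), 279–315.

[UZ3] M. Urbański and A. Zdunik, *The parabolic map $f_{1/e}(z)=\frac1e e^z$*, Indag. Math. 15 (2004), 419–433.
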